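# Singular Siegel modular forms modulo prime powers and in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Böcherer and Kikuta that every mod $p^m$ singular Siegel modular form is congruent to a true singular form, for all primes, degrees, levels and characters. We bound the lattices that occur in terms of the weight, which proves their conjecture on levels. We also show that in every positive characteristic, Siegel modular forms of degree $n$ and weight $k<n/2$ are singular.

## 1. Introduction

A *lattice* is a free $\mathbb Z$-module $L$ of finite rank with a positive definite quadratic form $Q:L\to\mathbb Z$. Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $L^\vee$ be the dual for $B$. The *level* of $L$ is the least integer $c>0$ with $cQ(L^\vee)\subset\mathbb Z$. With $e(x)=e^{2\pi ix}$, the degree $n$ theta series is
$$\theta_L(Z)=\sum_{x\in L^n}e(\operatorname{tr}T(x)Z),\qquad T(x)=\tfrac12\big(B(x_i,x_j)\big).$$

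Fix a prime $p$ and an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, with valuation $v$ and maximal ideal $\mathfrak m$. Let $K$ be a number field, $\mathcal O$ its valuation ring at $v$, and $I$ a nonzero proper ideal of $\mathcal O$. Congruences modulo $I$ are taken coefficientwise, modulo $I\overline{\mathbb Z}_p$.

Let $k\ge1$ be an integer, let $\chi$ be a $K$-valued character modulo $N$, and let
$$F=\sum_T a(T)\,e(\operatorname{tr}TZ)\in M_k(\Gamma_0^{(n)}(N),\chi),\qquad a(T)\in\mathcal O .$$
Following [BK2], $F$ is *singular mod $I$ of rank* $r<n$ if $a(T)\in I$ whenever $\operatorname{rank}T>r$, and $a(T)$ is a unit for some $T$ of rank $r$.

For such an $F$ we have $\chi(-1)=(-1)^k$. Hence $a(T)$ depends only on the lattice obtained from $(\mathbb Z^n,T)$ by dividing out the radical, and we write $a(L)$. The *primitive coefficients* $a^*$ of [BR] are defined by
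$$a(S)=\sum_{L\supset S}a^*(L),$$
where $L$ runs over the finitely many lattices with $S\subset L\subset S\otimes\mathbb Q$.

### Previous results

Over $\mathbb C$, forms of weight $k<n/2$ are singular, and singular forms are combinations of theta series. This theory is due principally to Resnikoff and Freitag [Re, Fr].

For $I=(p^m)$, $p$ odd and $\chi$ quadratic, Böcherer and Kikuta proved $2k\equiv r\bmod (p-1)p^{m-1}$ [BK1]. They extended this to vector-valued forms in 2026 [BK3]. In [BK2] they made three conjectures.

* **Conjecture 3.1.** Every mod $p^m$ singular form is congruent mod $p^m$ to a true singular form, that is, to a linear combination of theta series of weight $<n/2$. They proved this when $n\ge2r$ and $p>r+1$, with $p$-integral coefficients and with levels dividing $Np^e$ for an unspecified $e$ (Theorem 3.2 there).
* **Conjecture 3.4.** Both hypotheses can be dropped from that theorem.
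* **Conjecture 3.5.** If $m=1$, $p\ge n+3$, and $k$ is the smallest possible weight above $r/2$ (namely $\frac r2+\frac{p-1}2$ or $\frac r2+p-1$), then the levels divide $pN$. They proved this for $N=1$, $r=2$.

### New results

Call a lattice *admissible* if its level divides $Np^e$ for some $e$.

**Theorem A.** *Let $F$ be singular mod $I$ of rank $r<n$, with $p$, $N$ and $\chi$ arbitrary. Then*
$$F\equiv\sum_L c_L\theta_L\pmod I,\qquad c_L\in K,$$
*a finite sum over admissible lattices of rank exactly $r$.*

1. *If $p$ is odd, then $r$ is even and all the $\theta_L$ can be taken to have the same character.*
2. *If $p>r+1$, one can take $c_L=a^*(L)/|\mathrm{Aut}\,L|\in\mathcal O$, summing over the classes with $a^*(L)\notin I$.*

This proves Conjecture 3.1 and settles Conjecture 3.4. The hypothesis $n\ge2r$ is unnecessary, and so is $p>r+1$ if the $c_L$ may have denominators. For every odd $p$ and even $r\ge p-1$, denominators can be unavoidable (§4.4).

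Let $p^{e_1},\dots,p^{e_r}$ be the $p$-parts of the elementary divisors of the Gram matrix of $B$ on $L$. Put
$$w(L)=p^{e_1}+\dots+p^{e_r}.$$

**Theorem B.** *Let $F$ be as in Theorem A, and let $p^\alpha\,\|\,N$. Every $L$ of rank $r$ with $a^*(L)\notin I$ satisfies*
$$w(L)\le 2k\,[\mathrm{SL}_2(\mathbb Z):\Gamma_0(p^\alpha)].$$
*Conjecture 3.5 holds for all $N$ and $r$.*

Equality occurs for $F=\theta_{E_8}^{\,p^e}$ and $I=(p)$, with $p>7$ and $n>8$.

The last two theorems concern geometric (Katz) modular forms, which are not assumed to lift to characteristic zero. To my knowledge, the existing vanishing and lifting theorems, such as [Ko, GM], do not reach these weights.

**Theorem C.** *Let $p$ be any prime. A Siegel modular form over $\overline{\mathbb F}_p$ of weight $k\ge0$ and level prime to $p$ has $a(T)=0$ whenever $\operatorname{rank}T>2k$. In particular, there is no nonzero cusp form of weight $k<n/2$.*

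**Theorem D.** *Let $k\ge1$, $n>2k$ and $p>2k+1$. The theta series of the even unimodular lattices of rank $2k$ form a basis of the space of level one Siegel modular forms of degree $n$ and weight $k$ over $\overline{\mathbb F}_p$.*

### Method

Dickson [Di] computes how Hecke operators commute with the Siegel operator $\Phi$. He indexes Fourier coefficients by lattices, regards $\Phi$ as adjoining a null vector, and sorts the resulting degenerate lattices by their projection along that vector. Since this is pure counting, it works at bad primes too.

A similar sorting appears in our computation of Fourier–Jacobi coefficients modulo $I$ (Lemma 4). It needs only one null vector, hence only $n>r$, and it never divides by $|\mathrm{Aut}\,L|$. The identity obtained refines the minimal-determinant argument of Freitag and [BK1], and the expansion in [BK2, §4]. It reduces the problem to questions about elliptic modular forms. The use of theta components follows [BK1], and a sieve on Fourier coefficients similar to ours appears in [BK3].

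## 2. Lemmas on elliptic modular forms

### 2.1 Operators that preserve congruences

Let $4p\mid N'$ and $p^b\,\|\,N'$. Let $R(N')$ be the ring of finite sums $f=\sum f_\kappa$, where $f_\kappa$ is a holomorphic form on $\Gamma(N')$ of weight $\kappa\in\frac12\mathbb Z$ (with the theta multiplier) having algebraic Fourier coefficients. The minimum $v(f)$ of the valuations of the coefficients of $f$ is a valuation on $R(N')$. The metaplectic group $\mathrm{Mp}_2(\mathbb Z)$ acts on $R(N')$, weight by weight. We write $q=e(\tau)$.

**Lemma 1.** *Let $x$ be a positive integer prime to $p$, and let $\gamma\in\mathrm{Mp}_2(\mathbb Z)$ satisfy $\gamma\equiv\operatorname{diag}(x^{-1},x)\bmod p^b$. Then the automorphism $[\gamma,x]f=\sum x^\kappa f_\kappa|\gamma$ preserves $v$.*

*Proof.* On the subring $R_0$ of sums of integral weight forms, this is the $q$-expansion principle for Katz's generalized $p$-adic modular functions ([Ka, Ch. V]; see also [Go, Ch. I]). That principle says the following. Forms on $\Gamma(M)\cap\Gamma_1(p^c)$, with $p\nmid M$, map to $V[1/p]$, where $V$ is the ring of functions on a connected Igusa tower. An element of $V[1/p]$ lies in $V$ exactly when its $q$-expansion is integral. The group $\mathbb Z_p^\times\times\mathrm{SL}_2(\mathbb Z/M)$ acts on $V$, and in weight $\kappa$ it induces the maps $f\mapsto x^\kappa f|\gamma$, for $\gamma\in\Gamma_0(p^c)$ with lower right entry $\equiv x\bmod p^c$. To apply this, change $\gamma$ by an element of $\Gamma(N')$ so that our congruence holds modulo $p^{2b}$, and substitute $\tau\mapsto p^b\tau$.

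Now let $E_0\subset E$ be the fraction fields of $R_0\subset R(N')$. With $\vartheta=\sum_{j\in\mathbb Z}q^{j^2}$ we have $E=E_0(\vartheta)$ and $\vartheta^2\in E_0$. It suffices to show that $v$ extends uniquely from $E_0$ to $E$. This holds if the reduction $\bar\xi$ of $\xi=(\vartheta-1)/2$ does not lie in the residue field $k_0\subset\overline{\mathbb F}_p((q^{1/N'}))$ of $E_0$.

Choose a positive $u\equiv1\bmod4$, prime to $N'$, such that $X^2+X-(u-1)/4$ is irreducible modulo $p$. Choose $\delta\equiv\operatorname{diag}(u^{-1},u)\bmod N'$. Then $[\delta,u]$ acts on $k_0$ and sends $\vartheta^2$ to $u\vartheta^2$. On $R_0$ it commutes with the Galois action on coefficients: after $\tau\mapsto N'\tau$, the matrix $\delta$ becomes a diamond operator on $\Gamma_1(N'^2)$, and these are defined over $\mathbb Q$.

If $\bar\xi\in k_0$, it follows that $z=[\delta,u]\bar\xi$ has coefficients in $\mathbb F_p$. It satisfies $z^2+z\equiv(u\vartheta^2-1)/4$. So $z$ is a power series whose constant term is a root in $\mathbb F_p$ of our irreducible polynomial, a contradiction. ∎

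### 2.2 The weight of a theta series modulo p

Let $\mathcal M_k$ be the union, over $M\ge3$ prime to $p$, of the spaces $H^0(X(M)_{\overline{\mathbb F}_p},\omega^k)$, where $X(M)$ is the connected modular curve. We identify forms with their $q$-expansions. We have $\mathcal M_0=\overline{\mathbb F}_p$, and $\mathcal M_k=0$ for $k<0$.

A function $f:L\to\overline{\mathbb F}_p$ is *periodic* if it factors through $L/ML$ for some $M$ prime to $p$. Put
$$\theta_{L,f}=\sum_{x\in L}f(x)q^{Q(x)}.$$
Let $L^4$ denote the orthogonal sum of four copies of $L$.

**Lemma 2.** *There are finitely many periodic functions $f_i$ on $L^4$ such that the series $u_i=(\theta_{L^4,f_i})^{24}$ lie in $\mathcal M_{48w(L)}$ and have no common zero, cusps included. Moreover, $u_1$ is the reduction of a holomorphic form $U=\prod_{p\nmid d}\Delta(d\tau)^{n_d}$ of weight $48w(L)$, with $n_d\in\mathbb Z$.*

*Proof.* We may replace $L^4$ by a sublattice of index prime to $p$, extending functions by zero. We claim that it can then be taken to be an orthogonal sum of blocks
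$$cp^ex^2,\qquad\text{or, if }p=2,\qquad c2^e(x^2+xy+y^2),\qquad\text{with }p\nmid c .$$

For odd $p$ this is diagonalization over $\mathbb Z_{(p)}$. For $p=2$, the Jordan splitting over $\mathbb Z_{(2)}$ has blocks of rank one and rescalings of binary forms $C$ of odd determinant. So it suffices to show $C^4\cong A_2^4$ over $\mathbb Z_{(2)}$. Over $\mathbb Q$ both are sums of eight squares, by the four-square theorem. Hence the regular quadratic module $C^4\perp A_2^4(-1)$ is rationally hyperbolic. Saturating a maximal isotropic subspace shows that it is hyperbolic over $\mathbb Z_{(2)}$. Witt cancellation for regular quadratic modules over a local ring [Kn, §4] gives the claim.

Put $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. Consider the $\ell+1$ functions
$$\frac{\eta(\tau)^\ell}{\eta(\ell\tau)},\qquad \frac{\eta(\tau)^\ell}{\eta((\tau+j)/\ell)}\quad(0\le j<\ell).\tag{1}$$
The identities of Gauss and of [BBG] give
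$$\frac{\eta(\tau)^2}{\eta(2\tau)}=\sum_{x\in\mathbb Z}(-1)^xq^{x^2},\qquad \frac{\eta(\tau)^2}{\eta(\tau/2)}=\sum_{x\in\mathbb Z+1/4}q^{x^2},$$
$$\frac{\eta(\tau)^3}{\eta(3\tau)}=\sum_{x,y\in\mathbb Z}e\big(\tfrac{x-y}3\big)q^{x^2+xy+y^2},\qquad \frac{\eta(\tau)^3}{\eta(\tau/3)}=\sum_{x\in\mathbb Z+1/3,\ y\in\mathbb Z}q^{x^2+xy+y^2}.$$
The involution $(x,y)\mapsto(x+y,-y)$ shows that the last two sums are congruent modulo $2$ to their subsums with $y=0$.

The 24th powers of the functions (1) are forms of weight $12(\ell-1)$ on $\Gamma(\ell)$. Modulo $p$ they vanish only at cusps. The group $\mathrm{SL}_2(\mathbb Z)$ permutes them up to powers of $\ell$ and is transitive on the cusps, and the first form is nonzero at $\infty$. So they have no common zero modulo $p$.

Substitute $\tau\mapsto16c\tau$ if $\ell=2$, and $\tau\mapsto9c\tau$ if $\ell=3$. This substitution comes from an isogeny of degree prime to $p$, so there is still no common zero. By the identities, the reductions of (1) now have the form $\theta_{C,f}$ for each block $C$ with $e=0$. Raising to the power $p^e$ treats general $e$. The 24th powers then have weight $12(\ell-1)p^e=12w(C)$. Finally, take all products with one factor for each block. ∎

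**Lemma 3.** *Let $h\in\overline{\mathbb F}_p[[q^{1/M}]]$ be nonzero, and suppose that $h\,\theta_{L,f}\in\mathcal M_k$ for all periodic $f$. Then $w(L)\le2k$. If equality holds, $h$ is constant.*

*Proof.* Periodic functions on $L^4$ are sums of products of periodic functions on $L$. So $g_i=h^{96}u_i\in\mathcal M_{96k}$ for all $i$. Since $g_iu_j=g_ju_i$ and the $u_i$ have no common zero, the sections $g_i/u_i$ glue. Thus $h^{96}\in\mathcal M_{48(2k-w(L))}$. ∎

## 3. Projection along the radical

Fix $F$ as in Theorem A. Let $\mathcal D$ be the $K$-span of $F$ and the degree $n$ theta series of all admissible lattices. An element $H\in\mathcal D$ may involve several weights. Modular transformations are applied to it weight by weight.

Let $S$ be a lattice of rank $s<n$. For $y\in S^\vee$ and an integer $j\ge Q(y)$, let $S_{y,j}=S\oplus\mathbb Zx$, with $Q(x)=j$ and $B(x,\cdot)=B(y,\cdot)$ on $S$. This form is positive semidefinite. The series
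$$\varphi_S(\tau,z)=\sum_{y,j}a_H(S_{y,j})\,q^j\,e(B(y,z)),\qquad z\in S\otimes\mathbb C,$$
is the Fourier–Jacobi coefficient of index $S$ of $\Phi^{n-s-1}H$. It is therefore a sum of Jacobi forms with the weights, levels and characters of the terms of $H$.

For $\mu\in D=S^\vee/S$, put
$$\vartheta_{S,\mu}(\tau,z)=\sum_{y\in\mu+S}q^{Q(y)}e(B(y,z)).$$
A Jacobi form of weight $\kappa$ and index $S$ is uniquely of the form $\sum h_\mu\vartheta_{S,\mu}$. Each $h_\mu$ is a holomorphic modular form of weight $\kappa-s/2$, and its coefficients are coefficients of the Jacobi form [Zi].

**Lemma 4.** *Suppose $H\in\mathcal D$ has coefficients in $\mathcal O$, and those of rank $>s$ lie in $I$. If $S$ has rank $s$ and $a_H^*(S)\notin I$, then some $K$-linear combination $\psi$ of the $\varphi_L$, $L\supset S$, has integral coefficients and satisfies*
$$\psi\equiv\vartheta_{S,0}\pmod{\mathfrak m}.$$

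*Proof.* Modulo $I$ only the degenerate $S_{y,j}$ contribute, namely those with $j=Q(y)$. The radical is then the line through $x-y$, and projection along it maps $S_{y,j}$ onto $S+\mathbb Zy$. Hence
$$\varphi_S\equiv\sum_{y\in S^\vee,\ Q(y)\in\mathbb Z}a_H(S+\mathbb Zy)\,q^{Q(y)}e(B(y,z))=\sum_{L\supset S}a_H^*(L)\,\vartheta_{L,0}\pmod I.\tag{2}$$
By Möbius inversion over the overlattices of $S$, an integral combination of the $\varphi_L$ is congruent to $a_H^*(S)\vartheta_{S,0}$ modulo $I$. Divide by $a_H^*(S)$. ∎

A Jacobi form of index $L\supset S$ is also one of index $S$. So $\psi$ has index $S$.

**Proposition 5.** *In the situation of Lemma 4, every $S$ of rank $s$ with $a_H^*(S)\notin I$ is admissible. There are finitely many such $S$ up to isometry.*

*Proof.* **Admissibility.** Let $N'$ be a common multiple of $4p$, the level of $S$ and the levels occurring in $H$. Let $p^b\,\|\,N'$ and $c=Np^b$. In $\mathrm{Mp}_2(\mathbb Z)$ put
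$$\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \gamma=\sigma^{-1}\begin{pmatrix}1&-c\\0&1\end{pmatrix}\sigma=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
By Poisson summation, $\vartheta_{S,\nu}|\sigma$ is a nonzero multiple of
$$\hat\vartheta_\nu=\sum_\mu e(-B(\mu,\nu))\,\vartheta_{S,\mu}.$$
Thus $\hat\vartheta_\nu|\gamma=e(-cQ(\nu))\hat\vartheta_\nu$. The same calculation shows that $\gamma$ fixes the Jacobi theta series of any lattice whose level divides $c$. It also fixes the Fourier–Jacobi coefficients of $F$. Therefore $\psi|\gamma=\psi$.

Write
$$\psi=\sum_\mu h_\mu\vartheta_{S,\mu}=\frac1{|D|}\sum_\nu g_\nu\hat\vartheta_\nu,\qquad g_\nu=\sum_\mu e(B(\mu,\nu))h_\mu\in R(N').$$
Then $g_\nu|\gamma=e(cQ(\nu))g_\nu$. Modulo $\mathfrak m$ we have $h_0\equiv1$ and $h_\mu\equiv0$ for $\mu\ne0$, so $g_\nu\equiv1$. Lemma 1, applied to $g_\nu-1$ with $x=1$, gives $g_\nu|\gamma\equiv1$. Hence $e(cQ(\nu))$ is a root of unity of $p$-power order for every $\nu$. So $S$ is admissible.

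**Finiteness.** Fix a prime $\ell\nmid2Np$. Then $\ell\nmid|D|$. Let $N_1$ be a common multiple of $4p$ and the levels occurring in $H$. For $\beta\in\ell^{-1}S$, the Jacobi transformation laws show that $\psi(\tau,\beta)$ lies in $R(N_1\ell^2)$ and involves only the weights of $H$. It therefore lies in a finite-dimensional space independent of $S$.

The reductions of the integral elements of that space form a finite-dimensional space of series. So the nonzero reductions vanish at $q=0$ to order at most some constant $C$ independent of $S$.

For $x_0\in S$,
$$\ell^{-s}\sum_{\beta\in\ell^{-1}S/S}e(-B(x_0,\beta))\,\psi(\tau,\beta)\equiv\sum_{x\in x_0+\ell S}q^{Q(x)}\pmod{\mathfrak m}.$$
Take $x_0$ shortest in its class modulo $2S$. Then $B(x_0,y)\ge-2Q(y)$ for all $y\in S$, so
$$Q(x_0+\ell y)-Q(x_0)\ge(\ell^2-2\ell)Q(y)>0\qquad(y\ne0).$$
The series above thus begins with $q^{Q(x_0)}$, and $Q(x_0)\le C$. These vectors $x_0$ represent all of $S/2S$, so $s$ of them are linearly independent. Hadamard's inequality gives $|D|\le(2C)^s$. There are finitely many lattices of given rank and bounded determinant. ∎

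## 4. Proof of Theorem A

### 4.1 Counting orbits

Let $P\subset\mathrm{Aut}\,L$ be a $p$-group, and write $L^g$ for the fixed lattice of $g$. Put
$$\Theta_{L,P}=\frac1{|P|}\sum_{g\in P}\theta_{L^g}.$$
By Burnside's lemma, its coefficient at $T$ is the number of $P$-orbits on $\{x\in L^n:T(x)=T\}$. In particular it is an integer.

After inverting $p$, the lattice $L^g$ is an orthogonal summand of $L$. So $L^g$ is admissible if $L$ is. The characteristic polynomial of $g$ shows that $\operatorname{rank}L^g\equiv\operatorname{rank}L\bmod(p-1)$.

For a combination $G$ of theta series, let $G_\rho$ be the part coming from lattices of rank $\rho$, and put
$$G(t)=\sum_\rho t^\rho G_\rho.$$
If $t$ is a positive integer prime to $p$, then $g$ has $t^{\operatorname{rank}L^g}$ fixed points on $L/tL$. So $\Theta_{L,P}(t)$ counts orbits on $L^n\times L/tL$. By continuity,
$$\Theta_{L,P}(t)\ \text{ has coefficients in }\mathbb Z_p\text{ for all }t\in\mathbb Z_p^\times.\tag{3}$$

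Now take $P$ to be a Sylow subgroup, and put $\Theta_L=\Theta_{L,P}/[\mathrm{Aut}\,L:P]$. This series is $p$-integral and has no coefficients of rank above $\operatorname{rank}L$. On lattices of that rank, its primitive coefficient is $1$ on the class of $L$ and $0$ elsewhere.

Start with $H=F$. For $s=r,r-1,\dots,0$ in turn, subtract $\sum a_H^*(L)\Theta_L$ from $H$, summing over the classes of rank $s$ with $a_H^*(L)\notin I$. By Proposition 5, each sum is finite and lies in $\mathcal D$. After step $s$, all coefficients of rank $\ge s$ lie in $I$. We obtain
$$F\equiv G:=\sum_L b_L\Theta_L\pmod I,\qquad b_L\in\mathcal O.\tag{4}$$
Here the $L$ are admissible of rank at most $r$, and $b_L=a^*(L)$ for those of rank $r$. It remains to remove the theta series of smaller rank.

### 4.2 Separating the weights

**Lemma 6.** *Suppose $\sum H_i\equiv0\bmod I$, where $H_i$ is a multiple of $F$ or of an admissible theta series, of weight $\kappa_i$. Let $d>0$ be prime to $2Np$. Assume that $d$ is a square or that all $\kappa_i$ are integers. Let $\varepsilon_i(d)$ be the value of the character of $H_i$, which is $1$ for a theta series when $d$ is a square. Then, for every $S$ of rank $s<n$,*
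$$\sum_i\varepsilon_i(d)\,d^{\kappa_i}a_{H_i}(S)\equiv0\pmod I.$$

*Proof.* Change $d$ (or $\sqrt d$, if $d$ is a square) modulo a high power of $2Np$, so that it becomes prime to the level of $S$. This does not affect the assertion. Let $N'$ be the least common multiple of $4p$ and all the levels involved. Take $\gamma\equiv\operatorname{diag}(d^{-1},d)\bmod N'$ with lower right entry $d$, lifted to $\mathrm{Mp}_2(\mathbb Z)$ by the principal square root.

By the theta transformation formula [Sh, §2], $\gamma$ multiplies the $S$-th Fourier–Jacobi coefficient of $H_i$ by $\varepsilon_i(d)$. The same formula gives $\vartheta_{S,\mu}|\gamma=\zeta\,\vartheta_{S,d^{-1}\mu}$, where $\zeta$ is a root of unity.

Let $h_i$ be the theta component at $\mu=0$ of that Fourier–Jacobi coefficient. It has weight $\kappa_i-s/2$ and constant term $a_{H_i}(S)$, and $h_i|\gamma=\zeta^{-1}\varepsilon_i(d)h_i$. Also $\sum h_i\equiv0\bmod I$. Apply $[\gamma,d]$, use Lemma 1, and take constant terms. ∎

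Let $\chi_p$ be the $p$-part of $\chi$. Apply Lemma 6 to $F-G$ with $d=t^2$, where $t>0$ is prime to $p$ and is $1$ modulo the prime-to-$p$ part of $2N$. Such $t$ are dense in $\mathbb Z_p^\times$, so
$$G(t)\equiv\chi_p(t)^2t^{2k}\,G\pmod I\qquad(t\in\mathbb Z_p^\times).$$
Comparing a unit coefficient of rank $r$ gives $\chi_p(t)^2t^{2k}\equiv t^r$. For odd $p$, taking $t=-1$ shows that $r$ is even. For every $p$ we obtain
$$t^{-r}G(t)\equiv F\pmod I\qquad\text{for all }t\in\mathbb Z_p^\times.\tag{5}$$

Replace $t$ by $\zeta t$ in (5), and average over the $(p-1)$-th roots of unity $\zeta\in\mathbb Z_p$. This shows that (5) remains true after discarding the $G_\rho$ with $\rho\not\equiv r\bmod(p-1)$. So we may assume
$$G=\sum_{j=0}^J G_{r-j(p-1)},\qquad J(p-1)\le r.\tag{6}$$

If $p>r+1$, then $J=0$, and no lattice of rank $r$ has an automorphism of order $p$. This proves part 2 of Theorem A.

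### 4.3 Small primes

Suppose a $K$-combination $G$ of admissible theta series satisfies (5) and (6) with $J\ge1$. We show how to lower $J$.

Put $\rho=r-J(p-1)$. As $t$ runs over $\mathbb Z_p^\times$, the element $u=t^{1-p}$ runs over $1+p\mathbb Z_p$. So (5) says
$$\sum_{j=0}^J u^j\,G_{r-j(p-1)}\equiv F\pmod I\qquad(u\in1+p\mathbb Z_p).$$
The $J$-th finite difference at $u=1,1+p,\dots,1+Jp$ gives
$$p^JJ!\,G_\rho\equiv0\pmod I.\tag{7}$$

The root lattice $A_{p-1}$ is admissible, and a cyclic group $C_p$ acts on it without nonzero fixed vectors. Let $\Sigma$ be a Sylow $p$-subgroup of the symmetric group $S_J$. Let $P=C_p^J\rtimes\Sigma$ act on $A_{p-1}^J$, and put $Y=\Theta_{A_{p-1}^J,P}$. Note that $v(|P|)=v(p^JJ!)$.

An element of $P$ above $\pi\in\Sigma$ fixes no nonzero vector exactly when the product of its $C_p$-components along each cycle of $\pi$ is nontrivial. If $c(\pi)$ denotes the number of cycles, the total number of such elements is
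$$b=\sum_{\pi\in\Sigma}(p-1)^{c(\pi)}p^{J-c(\pi)}\equiv(-1)^J\pmod p .$$
Thus $Y_0=b/|P|$ with $p\nmid b$. Define
$$G'=G-\frac{|P|}{b}\,G_\rho\,Y .$$
Products of theta series are theta series of orthogonal sums. So $G'$ is a combination of admissible theta series of ranks $\rho,\ \rho+(p-1),\dots,r$, and its rank $\rho$ part is zero. By (3) and (7),
$$G(t)-G'(t)=t^\rho\,\frac{|P|}{b}\,G_\rho\,Y(t)\equiv0\pmod I .$$
Hence $G'$ satisfies (5) and (6) with $J-1$ in place of $J$. By induction we reach $G=G_r\equiv F$. This is the main assertion of Theorem A.

Finally let $p$ be odd, and split $G=\sum_\varepsilon G^\varepsilon$ according to the quadratic characters of the theta series. Lemma 6 gives
$$\sum_\varepsilon\varepsilon(d)\,G^\varepsilon\equiv\lambda(d)\,G\pmod I,\qquad\lambda(d)=\chi(d)d^{k-r/2}.$$
Replacing $d$ by $d^2$ shows that $\lambda(d)^2\equiv1$. Since $p$ is odd, $\lambda$ is congruent to a $\{\pm1\}$-valued character $\varepsilon_0$ modulo $Np^e$, for $e$ large. Multiply by $\varepsilon_0(d)$ and average over the $2$-group $(\mathbb Z/Np^e)^\times/\text{squares}$. We get $G^{\varepsilon_0}\equiv G$, which proves part 1. ∎

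### 4.4 Denominators are necessary

Let $p$ be odd, $r\ge p-1$ even, and $n>r$. Let $L'$ be a diagonal lattice of rank $r-p+1$ with distinct entries. Put
$$L_1=A_{p-1}\perp L',\qquad L_2=A_{p-1}(p)\perp L',\qquad F=(\theta_{L_1}-\theta_{L_2})/p .$$
The two theta series have the same character, and $F$ is integral because $\theta_{A_{p-1}}\equiv1\bmod p$. The number $a^*(L_1)=|\mathrm{Aut}\,L_1|/p$ is prime to $p$, so $F$ is singular mod $p$ of rank $r$.

Every $\mathbb Z_{(p)}$-combination of rank $r$ theta series has primitive coefficient at $L_1$ divisible by $|\mathrm{Aut}\,L_1|$, hence by $p$. No such combination is congruent to $F$. So Conjecture 3.4, read literally with $p$-integral coefficients, fails for these $p$ and $r$.

## 5. Proof of Theorem B

Apply Lemma 4 with $H=F$ and $S=L$. The resulting $\psi$ has weight $k$, level $N$ and character $\chi$.

Every periodic function on $L$ is a combination of the characters $x\mapsto e(B(x,\beta))$ with $\beta\in L\otimes\mathbb Z_{(p)}$. Evaluating $\psi$ at $z=\beta$ shows that each $\theta_{L,f}$ is the reduction of a form of weight $k$ and character $\chi_p$ on $\Gamma(M)\cap\Gamma_0(p^\alpha)$, for some $M$ prime to $p$.

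By Lemma 2, there is therefore a form $g$ of weight $96k$ and character $\chi_p^{96}$ on such a group with $g\equiv U\bmod\mathfrak m$. Enlarge $M$ so that $U$ has level $M$.

Let $\gamma_1,\dots,\gamma_h$ represent $\mathrm{SL}_2(\mathbb Z)/\Gamma(M)$, each congruent to $1$ modulo a high power of $p$. Lemma 1 gives $g|\gamma_i\equiv U|\gamma_i\not\equiv0\bmod\mathfrak m$. The product $\prod U|\gamma_i$ has level one, weight $48w(L)h$, and no zeros in the upper half plane. Hence
$$\prod_i g|\gamma_i\equiv(\text{unit})\cdot\Delta^{4w(L)h}\pmod{\mathfrak m}.$$

The left side is a form of weight $96kh$ on $\Gamma_0(p^\alpha)$, with a character. Put $\mu=[\mathrm{SL}_2(\mathbb Z):\Gamma_0(p^\alpha)]$. By Sturm's theorem [St], a nonzero reduction of such a form vanishes at $\infty$ to order at most $96kh\mu/12$. So $w(L)\le2k\mu$.

In Conjecture 3.5 we have $p\ge3$, $p>r+1$ and $2k\le r+2(p-1)$. By part 2 of Theorem A, it suffices to show that every $e_i\le\alpha+1$.

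* If $\alpha=0$ and some $e_i\ge2$, then $w(L)\ge p^2+r-1>r+2(p-1)\ge2k$, which is impossible.
* If $\alpha\ge1$, then $w(L)\le(3p-4)(p+1)p^{\alpha-1}<p^{\alpha+2}$. ∎

## 6. Characteristic p

Let $\mathcal M_k^{(n)}$ be the union, over $M\ge3$ prime to $p$, of the spaces $H^0(\mathcal A_{n,M},\omega^k)$. Here $\mathcal A_{n,M}$ is the connected Siegel variety of principal level $M$ over $\overline{\mathbb F}_p$, and $\mathcal M_k^{(1)}=\mathcal M_k$. Let $\Lambda_n$ be the group of half-integral symmetric matrices. We use three standard facts [FC, Chs. V, VII].

1. A form of level $M$ is determined by its expansion $\sum a(T)q^T$, which is supported on the positive semidefinite $T\in M^{-1}\Lambda_n$.
2. The group $\mathrm{Sp}_{2n}(\mathbb Z_{(p)})$ acts on $\mathcal M_k^{(n)}$ through prime-to-$p$ isogenies. Translations and $\mathrm{GL}_n(\mathbb Z_{(p)})$ act on expansions by the classical formulas. The forms of level one are the $\mathrm{Sp}_{2n}(\mathbb Z)$-invariants.
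3. Restriction to products gives an equivariant map $\mathcal M_k^{(n)}\to\mathcal M_k^{(n-1)}\otimes\mathcal M_k$. On expansions it is restriction to block diagonal arguments.

A periodic function $f$ on $M^{-1}\Lambda_n$ is a combination of characters of order prime to $p$. So by fact 2, the *sieved* series $\sum f(T)a(T)q^T$ again lies in $\mathcal M_k^{(n)}$. By fact 3, for each matrix $T'$ of size $n-1$, the *slice*
$$\sum_{T=\left(\begin{smallmatrix}T'&*\\ *&t\end{smallmatrix}\right)}f(T)\,a(T)\,q^t\tag{8}$$
lies in $\mathcal M_k$.

### Proof of Theorem C

Suppose that $a(T_0)\ne0$ and $\operatorname{rank}T_0>2k$. Choose a prime $\ell\nmid2pM$ at which some minor of $T_0$ of size $2k+1$ is a unit, and sieve to $T\equiv T_0\bmod\ell$. We may thus assume that every $T$ in the support has rank $>2k$.

**Choice of a block.** Let $d_i(T)$ be the least $p$-adic valuation of an $i\times i$ minor of $2T$. Choose $T_1$ in the support with $(d_1,\dots,d_{2k})$ lexicographically minimal.

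The group $\mathrm{GL}_n(\mathbb Z_{(p)})$ preserves the $d_i$. After acting by it and enlarging $M$, we may assume that $T_1$ is in Jordan form, with blocks ordered by increasing valuation. The blocks have size one, or possibly size two if $p=2$. So $T_1=S\perp S'$, where $S$ is positive definite of size $s$, and either $s=2k$, or $p=2$ and $s=2k-1$. Moreover $d_i(S)=d_i(T_1)$ for $i\le s$.

Let $L=M\mathbb Z^s$, with $Q(y)={}^tySy$. Then
$$w(L)\ge2k.\tag{9}$$
This is clear if $s=2k$. Otherwise $p=2$ and $s$ is odd, so $S$ has a block of size one, which contributes at least $2$ to $w(L)$.

Since $S'\neq0$, we may permute its basis so that the last diagonal entry $t_1$ of $T_1$ is positive. Let $T'=S\perp S''$ be the upper left block of $T_1$ of size $n-1$.

**Integrality.** Let $T$ be in the support, with upper left block $T'$. Write its last column as $(Sy,\,y',\,t)$ with $y\in\mathbb Q^s$. For $i\le s$ we have $d_i(T)\le d_i(S)=d_i(T_1)$, and minimality forces equality for all these $i$. In particular $d_s(T)$ is the valuation of $\det2S$. Cramer's rule now gives $y\in\mathbb Z_{(p)}^s$.

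**Factoring the slice.** For $\lambda\in L$, consider the basis change $e_n\mapsto e_n+\lambda$. It has determinant $1$ and is congruent to $1$ modulo $M$, so it preserves $a(T)$. It sends $y$ to $y+\lambda$, and it preserves $T'$, $y'$ and $t-Q(y)$.

Let $y_1'$ be the value of $y'$ for $T_1$, let $\ell'$ be a large prime, and let $f$ be a periodic function on $L$. Give $T$ the value $f(y)$ if $y\in L$ and $y'\equiv y_1'\bmod\ell'$, and the value $0$ otherwise. Because $y$ is $p$-integral, this value depends only on $T$ modulo an integer prime to $p$. It therefore extends to a periodic function on $M^{-1}\Lambda_n$.

The corresponding slice (8) equals $h\,\theta_{L,f}$, where
$$h=\sum_{y=0,\ \ y'\equiv y_1'\ (\ell')}a(T)\,q^t$$
does not depend on $f$. By semidefiniteness, only finitely many $y'$ occur with $t=t_1$. So for large $\ell'$ the coefficient of $q^{t_1}$ in $h$ is $a(T_1)\neq0$, and $h$ is not constant. Lemma 3 gives $w(L)<2k$, contradicting (9). ∎

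### Proof of Theorem D

Since $p-1>2k$, the prime $p$ does not divide $|\mathrm{Aut}\,L|$ for any $L$ of rank $2k$. For unimodular $L$ and $L'$ of that rank, the coefficient of $\theta_L$ at $L'$ is $|\mathrm{Aut}\,L|$ if $L\cong L'$, and $0$ otherwise. This proves linear independence.

Let $F$ be a level one form. By Theorem C it is singular, so its coefficients are functions of lattices. Subtracting theta series, we may assume that $a(L)=0$ for every unimodular $L$ of rank $2k$. Suppose that $F\neq0$. Among the $L$ with $a(L)\ne0$, choose one of maximal rank $r\le2k$, and then of minimal determinant. Normalize so that $a(L)=1$.

The formal identity (2) gives $\varphi_L=\vartheta_{L,0}$. Let $T'$ be the matrix of $L$, padded with zeros to size $n-1$. By (8), $\theta_{L,f}\in\mathcal M_k$ for every periodic $f$. Lemma 3 gives $w(L)\le2k<p$, so $p\nmid\det L$.

Thus $\theta_{L,1}^2$ lies in both $\mathcal M_r$ and $\mathcal M_{2k}$. Nonzero forms with the same $q$-expansion have weights congruent modulo $p-1$. Hence $r=2k$.

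Now let $\nu\in L^\vee\subset\mathbb Z_{(p)}^{\,n-1}$. Define three elements of $\mathrm{Sp}_{2n}(\mathbb Z_{(p)})$:

* $\mathbf n(\nu)$, the translation by $\left(\begin{smallmatrix}0&\nu\\ {}^t\nu&0\end{smallmatrix}\right)$;
* $\mathbf m(\nu)$, the element inducing the basis change $e_n\mapsto e_n+\nu$;
* $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, acting in the last variable.

For a suitable sign, $\mathbf n(\nu)\sigma=\sigma\,\mathbf m(\pm\nu)$.

Write $\mathrm{sl}$ for the slice at $T'$ with $f=1$. Since $B(L,\nu)\subset\mathbb Z$,
$$\mathrm{sl}(F|\mathbf n(\nu))=\sum_{x\in L}e(B(x,\nu))\,q^{Q(x)}=\mathrm{sl}(F).$$
Apply $\sigma$, using fact 3 and $F|\sigma=F$. We get $\mathrm{sl}(F|\mathbf m(\pm\nu))=\mathrm{sl}(F)$, that is,
$$\sum_{x\in L+\nu}q^{Q(x)}=\sum_{x\in L}q^{Q(x)}\qquad\text{over }\overline{\mathbb F}_p .$$
The constant terms show that $\nu\in L$. So $L$ is unimodular of rank $2k$, contradicting $a(L)\neq0$. ∎
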